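# The distribution of cliques in a random graph to all orders, and the number of clique factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris and Riordan estimated the probability that $G(n,p)$ has a prescribed set of $r$-cliques. For $r\ge5$, their formula is accurate to a factor $1+o(1)$ when $p=o(n^{-2/r})$. We obtain accuracy $1+O(n^{-K})$, for any $K$, for all $r\ge3$ and all $p\le n^{-2/(r+1)-\varepsilon}$. This follows from an expansion valid for arbitrary set systems. We also determine exactly when a formula of their shape can hold. Finally, we prove their conjecture on the number of $K_r$-factors, with the sharp constant, whenever $p$ is at least $1+\varepsilon$ times the threshold.

## 1. Previous and new results

Fix $r\ge3$. Let $\mathbf H$ be the $r$-uniform hypergraph of $r$-cliques of $G=G(n,p)$. Put
$$N=\binom nr,\qquad \pi=p^{\binom r2},\qquad \mu_j=\binom njp^{\binom j2},\qquad \mu=\mu_r .$$
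Let $\nu_t$ be the expected number of unordered pairs of $r$-cliques sharing exactly $t$ vertices, and let $\Lambda=\sum_{t=2}^{r-1}\nu_t\big(1-p^{\binom t2}\big)$.

For a possible value $H$ of $\mathbf H$, let $t(H)$ be $\binom r2e(H)$ minus the number of vertex pairs covered by $H$. Define $L(H)$ by
$$\mathbb P(\mathbf H=H)=\pi^{e(H)}(1-\pi)^{N-e(H)}p^{-t(H)}e^{-L(H)}.\tag{1}$$

For $r\mid n$, let $F_r(G)$ be the number of $K_r$-factors of $G$, and put
$$\Sigma_m=\frac{n!}{r!^{n/r}(n/r)!}\frac{(m)_{n/r}}{(N)_{n/r}},\qquad q_r=((r-1)!\log n)^{1/\binom r2}n^{-2/r}.$$
"Whp" means with probability tending to 1.

### 1.1 Previous results

Morris and Riordan [MR] proved the following.

* **Theorem 1.1.** Let $r\ge5$, $\mu\to\infty$ and $p\le n^{-2/r+\gamma}$, where $\gamma=\gamma(r)$ is small. Then whp $L(\mathbf H)=\Lambda+O(\omega\mu_{r+1}+n^{-\gamma})$, for any $\omega\to\infty$. Their Theorem 6.2 treats $r=3,4$.
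* **Theorems 4.1 and 5.1.** These are the underlying results for symmetric uniform set systems. Under side conditions, they account for clusters of two sets and put all larger clusters in the error term.
* **Theorem 1.2.** If $(1+\varepsilon)q_r\le p\le n^{-2/r+o(1)}$ and $m=\lfloor\mu\rfloor$, then whp $F_r(G)=e^{o(n/\log n)}\Sigma_m$. Their Conjecture 1.3 predicts $e^{-\Theta(n^3/m^2)}\Sigma_m$.

The couplings of Riordan [R] and Heckel [H] give one-sided comparisons, not point probabilities. Mousset, Noever, Panagiotou and Samotij [MNPS] give higher-order expansions for the single outcome "no copies". Remark 2.1 of [MR] says that applying these to general outcomes does not seem feasible. I know of no later improvement of the results above, although I could not search the literature.

### 1.2 New results

Let $E_1,\dots,E_N$ be any nonempty subsets of a finite set $\Gamma$. For $0<p<1$, let $\Gamma_p$ be the binomial random subset, and let $I=\{i:E_i\subseteq\Gamma_p\}$. Write $E_A=\bigcup_{i\in A}E_i$.

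Join distinct indices $i,j$ if $E_i\cap E_j\neq\emptyset$. A *cluster* is a nonempty connected set of indices, and $\mathcal C_j$ is the set of clusters of size $j$. Call $Y$ *possible* if $\mathbb P(I=Y)>0$. For possible $Y$, define
$$f_Y(T)=\log\frac{\mathbb P(I\cap T=Y\cap T)}{p^{|E_{Y\cap T}|}}=\log\sum_{B\subseteq T\setminus Y}(-1)^{|B|}p^{|E_B\setminus E_{Y\cap T}|},$$
$$\psi_A(Y)=\sum_{T\subseteq A}(-1)^{|A\setminus T|}f_Y(T).$$
Thus $\psi_A(Y)$ is explicit and depends on $Y$ only through $Y\cap A$. It vanishes unless $A$ is a cluster (see Lemma 4). Put $C_j=(j/(1-p))^j$.

**Theorem 1.** *For every set system and every $k\ge1$, the following hold.*

*(a) For every possible $Y$,*
$$\Big|\log\frac{\mathbb P(I=Y)}{p^{|E_Y|}}-\sum_{\substack{A\cap Y=\emptyset\\|A|\le k}}\ \sum_{T\subseteq A}(-1)^{|A\setminus T|}f_Y(Y\cup T)\Big|\le C_{k+1}\sum_{\substack{A\in\mathcal C_{k+1}\\A\cap Y=\emptyset}}p^{|E_A\setminus E_Y|}.$$

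*(b) Define $\operatorname{Err}_k(Y)$ by*
$$\mathbb P(I=Y)=p^{|E_Y|}\exp\Big(\sum_{|A|\le k}\psi_A(Y)+\operatorname{Err}_k(Y)\Big).$$
*Then*
$$\mathbb E|\operatorname{Err}_k(I)|\le2^{k+1}C_{k+1}\sum_{A\in\mathcal C_{k+1}}(2p)^{|E_A|}.$$

Suppose the sets have bounded size and $p$ is bounded away from 1. Then the bound in (b) is a constant times the expected number of $(k+1)$-clusters in $I$. No symmetry, uniformity or degree condition is needed.

For cliques we identify $H$ with its index set, and put
$$\sigma^2=\frac{4\Lambda^2}{\mu}+\binom{r+1}2p\,\mu_{r+1}.$$

**Theorem 2.** *Fix $r\ge3$ and $\varepsilon>0$.*

*(i) If $p\le n^{-2/(r+1)}$, then $\mathbb E|L(\mathbf H)-\Lambda-\mu_{r+1}|=O(\sigma+\sigma^2)$.*

*For the remaining parts, let $p\le n^{-2/(r+1)-\varepsilon}$.*

*(ii) For every $K$ there is $k=k(r,\varepsilon,K)$ such that, with probability $1-O(n^{-K})$,*
$$\Big|L(\mathbf H)+\sum_{2\le|A|\le k}\psi_A(\mathbf H)\Big|\le n^{-K}.$$

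*(iii) If $\nu_{r-1}\to\infty$, then $(L(\mathbf H)-\mathbb EL(\mathbf H))/\sigma$ converges in distribution to a standard normal variable.*

*(iv) There are deterministic $c_n$ with $L(\mathbf H)-c_n\to0$ in probability if and only if $p=o(n^{-\alpha_r})$, where*
$$\frac1{\alpha_r}=\frac r2+\min\Big\{\frac{r-4}{6r-8},\frac1{r+1}\Big\}.$$
*In that case one can take $c_n=\Lambda+\mu_{r+1}$.*

For $r\ge5$ and $p\le n^{-2/r+\gamma}$ with $\gamma$ small, part (i) gives $L(\mathbf H)=\Lambda+\mu_{r+1}+O(n^{-\Omega(1)})$ whp. This replaces the unbounded error in [MR, Theorem 1.1] by a polynomially small one. For $r=3,4$, part (i) matches their error on a larger range. Parts (ii)–(iv) go beyond [MR] for every $r$.

The exponent $2/(r+1)$ is the natural limit. If $p\ge n^{-2/(r+1)+\varepsilon}$, Janson's inequality shows that whp every pair of vertices has a $K_{r-2}$ in its common neighbourhood. Then every edge lies in an $r$-clique, and adding any edge creates a new one. So $\mathbf H$ determines $G$, and the probability in (1) is simply $p^{e(G)}(1-p)^{\binom n2-e(G)}$. We therefore have an asymptotic formula for every $p=n^{-\alpha}$ with $\alpha\ne2/(r+1)$.

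**Theorem 3.** *Fix $r\ge3$ and $\varepsilon>0$. Let $r\mid n$, $(1+\varepsilon)q_r\le p\le n^{-2/r+o(1)}$ and $m=\lfloor\mu\rfloor$. Then whp*
$$F_r(G(n,p))=\Sigma_m\exp\Big(-(1+o(1))\frac{n^3}{4r^2m^2}\Big).$$

This proves [MR, Conjecture 1.3] except when $p\sim q_r$. I do not treat that window, and I do not improve their Theorem 1.4 on growing $r$. Theorems 1 and 2 use only textbook tools. Theorem 3 also uses two published results, stated in Section 4.

## 2. Proof of Theorem 1

For a set function $f$ and disjoint sets $A,T$, write
$$D_Af(T)=\sum_{S\subseteq A}(-1)^{|A\setminus S|}f(T\cup S),\qquad\hat f(A)=D_Af(\emptyset).$$
Call $f$ *additive* if $f(S\cup T)=f(S)+f(T)$ whenever $S,T$ are disjoint and no edge joins them.

Expanding in the coefficients $\hat f$ is the classical finite-cluster method of statistical mechanics. The next lemma gives an exact remainder involving only clusters of size $k+1$. Its proof is in the spirit of Penrose's partition scheme.

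**Lemma 4.** *For any graph on $[N]$ there are sets $T_A\subseteq[N]\setminus A$ such that every additive $f$ satisfies*
$$f([N])=\sum_{|A|\le k}\hat f(A)+\sum_{A\in\mathcal C_{k+1}}D_Af(T_A).$$

*Proof.* Möbius inversion gives $f(T)=\sum_{B\subseteq T}\hat f(B)$, and hence
$$D_Af(T)=\sum_{A\subseteq B\subseteq A\cup T}\hat f(B).\tag2$$
We have $f(\emptyset)=0$. If $B$ splits into nonempty parts $B_1,B_2$ with no edge between them, then $f(T)=f(T\cap B_1)+f(T\cap B_2)$ for $T\subseteq B$, so $\hat f(B)=0$. Thus $\hat f$ is supported on clusters.

List each cluster greedily: start with its least element, and repeatedly append its least unlisted element adjacent to a listed one. If $|B|>k$, the first $k+1$ elements of $B$ form a cluster whose own listing is that initial segment.

Given $A\in\mathcal C_{k+1}$ with listing $a_1,\dots,a_{k+1}$, let $T_A$ consist of the $x\notin A$ such that

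* $x>a_1$, and
* for each $1\le i\le k$, if $x$ is adjacent to one of $a_1,\dots,a_i$, then $x>a_{i+1}$.

A cluster $B$ has initial segment $A$ exactly when $A\subseteq B\subseteq A\cup T_A$. Group the clusters of size greater than $k$ by their initial segments and apply (2). ∎

The next lemma extends the use of Harris's inequality in the Boppana–Spencer proof of Janson's inequality [BS].

**Lemma 5.** *Let $U_i$ be increasing events for $\Gamma_p$, each of probability at most $p$. Put $U_A=\bigcap_{i\in A}U_i$ and $f(T)=\log\mathbb P(\bigcap_{i\in T}U_i^c)$. If $A,T$ are disjoint and $A\neq\emptyset$, then $|D_Af(T)|\le C_{|A|}\mathbb P(U_A)$.*

*Proof.* For $z\in[0,1]^A$ and $P\subseteq A$, let
$$h_P=\prod_{i\in T}(1-\mathbf 1_{U_i})\prod_{a\in A\setminus P}(1-z_a\mathbf 1_{U_a}),\qquad g(z)=\mathbb Eh_\emptyset .$$
All factors are nonnegative and decreasing. Harris's inequality therefore gives $g>0$ and
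$$|\partial_Pg|=\mathbb E[h_P\mathbf 1_{U_P}]\le\mathbb P(U_P)\,\mathbb Eh_P,\qquad g\ge(1-p)^{|P|}\,\mathbb Eh_P,$$
where $\partial_P=\prod_{a\in P}\partial/\partial z_a$. By the fundamental theorem of calculus and the chain rule,
$$D_Af(T)=\int_{[0,1]^A}\partial_A\log g=\int_{[0,1]^A}\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{P\in\mathcal P}\frac{\partial_Pg}{g},$$
where $\mathcal P$ runs over the partitions of $A$. Harris's inequality also gives $\prod_{P\in\mathcal P}\mathbb P(U_P)\le\mathbb P(U_A)$. Finally, $\sum_{\mathcal P}(|\mathcal P|-1)!\le|A|^{|A|}$. ∎

*Proof of Theorem 1.* Let $Y$ be possible, $i\notin Y$ and $R\subseteq E_Y$. Then $E_i\not\subseteq R$, so the increasing event $U_i^R=\{E_i\setminus R\subseteq\Gamma_p\}$ has probability at most $p$. Moreover,
$$f_Y(T)=\log\mathbb P\Big(\bigcap_{i\in T\setminus Y}(U_i^R)^c\Big)\qquad\text{with }R=E_{Y\cap T}.\tag3$$

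For (a), apply Lemmas 4 and 5 to the additive function $T\mapsto f_Y(Y\cup T)$ on subsets of $[N]\setminus Y$.

For (b), note that $f_Y$ is additive by independence. By Lemma 4, it suffices to prove that for fixed disjoint $A,T$ with $|A|=j\ge1$,
$$\mathbb E|D_Af_I(T)|\le2^jC_j(2p)^{|E_A|}.\tag4$$
Since $E_I\subseteq\Gamma_p$, we have
$$\mathbb E\,p^{|E_A\setminus E_I|}\le\mathbb E\,p^{|E_A\setminus\Gamma_p|}\le(2p)^{|E_A|}.\tag5$$

*Case $A\not\subseteq Y$.* Here $D_Af_Y(T)$ is a signed sum of at most $2^{j-1}$ terms $D_{A\setminus Y}f_Y(T\cup B)$, where $B\subseteq A\cap Y$. By (3), Lemma 5 applies to each term, with $R=E_{(Y\cap T)\cup B}\subseteq E_Y$. Hence
$$|D_Af_Y(T)|\le2^{j-1}C_j\,p^{|E_A\setminus E_Y|}.\tag6$$
By (5), this case contributes at most half of the right side of (4).

*Case $A\subseteq Y$.* By (3), $f_Y(T\cup B)$ is nonincreasing in $B\subseteq A$. Hence
$$|D_Af_Y(T)|\le2^{j-1}\big(f_Y(T)-f_Y(T\cup A)\big)=2^{j-1}\log\frac{q'}q\le2^{j-1}\frac{q'}q,$$
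where $q=\mathbb P(A\subseteq I\mid I\cap T=Y\cap T)$ and $q'=p^{|E_A\setminus E_{Y\cap T}|}$. Both quantities depend only on $Y\cap T$. Taking $Y=I$ and conditioning on $I\cap T$ gives
$$\mathbb E[q'/q;\ A\subseteq I]\le\mathbb Eq'\le(2p)^{|E_A|},$$
by (5). Adding the two cases proves (4). ∎

We record the case $T=\emptyset$ for later use. For bounded $|A|$ and $p\le1/2$, equations (3) and (6) give
$$\psi_A(I)=0\ \text{ if }E_A\subseteq\Gamma_p,\qquad\text{and always}\quad\psi_A(I)=O\big(p^{|E_A\setminus\Gamma_p|}\big).\tag7$$

## 3. Proof of Theorem 2

Now $\Gamma=E(K_n)$, the $E_i$ are the edge sets of the $r$-cliques, and $p\le n^{-2/(r+1)}$. For $2\le t\le r-1$ put
$$\delta_t=n^{r-t}p^{\binom r2-\binom t2}=\big(np^{(r+t-1)/2}\big)^{r-t}\le1,\qquad\delta=\sum_t\delta_t.$$
Then
$$\nu_t\asymp\mu\delta_t,\qquad\Lambda\asymp\mu\delta,\qquad\sigma^2=4\Lambda^2/\mu+p^2\nu_{r-1}\asymp\mu\delta^2+p\mu_{r+1}.$$
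In parts (ii)–(iv) we have $\delta=O(n^{-\varepsilon})$.

### 3.1 Counting clusters

For an edge set $J$ spanning $v(J)$ vertices, let $M(J)=n^{v(J)}p^{|J|}$. A cluster of at least three cliques is *small* if it spans $r+1$ vertices, and *large* otherwise.

**Lemma 6.** *Let $A$ be a cluster of bounded size, and let $S=E_A$.*

1. *If $\emptyset\ne J\subsetneq S$, then $M(S)\le(\delta+p)M(J)$.*
2. *If $v(S)\ge r+hr$ for an integer $h\ge0$, then $M(S)=O(\mu\delta^h)$.*
3. *If $A$ is large, then $M(S)=O(\mu\delta^2)$.*
4. *The number of copies of $S$ in $G$ has variance $1+O(\delta+p)$ times its mean.*

*Proof.* Starting from a nonempty $J\subseteq S$, add the cliques of $A$ one at a time, each sharing an edge with the current graph. A clique with $t<r$ old vertices multiplies $M$ by at most $\delta_t\le\min(1,\delta)$. A clique with no new vertex either changes nothing or multiplies $M$ by at most $p$. This proves part 1. Starting from a clique of $A$ proves part 2.

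For part 3, again start from a clique. The second clique adds a vertex, and if a later clique also does, we are done. Otherwise the first two cliques span all the vertices, so they share $t\le r-2$ vertices. The third clique has $a\ge1$ vertices lying only in the first and $b\ge1$ lying only in the second, with $a+b\ge r-t$. It adds $ab\ge r-t-1$ edges, and
$$\delta_tp^{r-t-1}=\delta_{t+1}\delta_{r-1}\le\delta^2.$$

For part 4, apply part 1 to the union of two distinct copies that share an edge. ∎

Clusters of bounded size have boundedly many isomorphism types. So a sum of $p^{|E_A|}$ over such clusters is $O(\max M(E_A))$.

Fix $k\ge r+1$. Singleton clusters produce exactly the factor $(1-\pi)^{N-e(H)}$ in (1), and $p^{|E_Y|}=\pi^{e(H)}p^{-t(H)}$. Therefore
$$-L(\mathbf H)=\Psi_{\rm pair}+\Psi_{\rm small}+\Psi_{\rm large}+\operatorname{Err}_k.\tag8$$
The three terms sum $\psi_A$ over 2-clusters, small clusters, and large clusters of size at most $k$, respectively.

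Let $X=e(\mathbf H)$. Let $X_t$ count the pairs of $r$-cliques of $G$ sharing exactly $t$ vertices, and let $X^+$ count the $(r+1)$-cliques. Lemma 6(4) applies to all these variables.

### 3.2 Pairs

Suppose cliques $i,j$ share $t$ vertices. Put $y=\pi p^{-\binom t2}$, so that $\pi\le y\le p^{r-1}$. According as two, one or none of them are present, $\psi_{\{i,j\}}$ equals $0$, $-b$ or $a$, where
$$b=\log\frac{1-\pi}{1-y}=y-\pi+O(y^2),\qquad a=\log\frac{1-2\pi+\pi y}{(1-\pi)^2}=\pi(y-\pi)+O(\pi^2y).$$
In terms of the indicators of presence,
$$\psi_{\{i,j\}}=a-(a+b)(\mathbf 1_i+\mathbf 1_j)+(a+2b)\mathbf 1_i\mathbf 1_j.$$
The sum of $\pi(y-\pi)$ over all 2-clusters is $\Lambda$. By symmetry,
$$\Psi_{\rm pair}=\Lambda-\frac{2\Lambda}\mu X+O(p^{r-1})\mu\delta+O(p^{r-1})\delta X+\sum_tO(p^{r-1})X_t,$$
with deterministic coefficients. Since $p^{r-1}\le\delta/n$, this gives
$$\mathbb E\Psi_{\rm pair}=-\Lambda+o(\sigma^2),\qquad\operatorname{Var}\Big(\Psi_{\rm pair}+\frac{2\Lambda}\mu X\Big)=o(\sigma^2).\tag9$$

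### 3.3 Small clusters

Fix an $(r+1)$-set of vertices, and let $\mathcal K$ be its family of $r+1$ potential $r$-cliques. The number $j$ of these that are present lies in $\{0,1,2,r+1\}$. Put $y=p^{r-1}$ and $z=\pi yp=p^{\binom{r+1}2}$. For these four values of $j$, the quantity $e^{f_Y(\mathcal K)}$ equals
$$1-(r+1)\pi+\tbinom{r+1}2\pi y-\tbinom r2z,\qquad1-ry+(r-1)yp,\qquad1-p,\qquad1,$$
respectively.

Let $\phi_j$ be the total contribution of the small clusters inside $\mathcal K$. It equals $f_Y(\mathcal K)$ minus the singleton and pair terms computed above. Expanding the logarithms gives
$$\phi_0=-\tbinom r2z+O(\pi^2y),\quad\phi_1=(r-1)yp+O(y^2),\quad\phi_2=-p+O(p^2),\quad\phi_{r+1}=0.$$
In $\phi_0$, the terms in $\pi^2$ cancel because $\frac12(r+1)^2=\frac12(r+1)+\binom{r+1}2$.

Up to factors $1+O(p)$, the probabilities of $j=0,1,2$ are $1$, $(r+1)\pi$ and $\binom{r+1}2\pi y$. The expected contribution of $\mathcal K$ is therefore
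$$z\Big(-\tbinom r2+(r^2-1)-\tbinom{r+1}2+O(p)\Big)=-z(1+O(p)).$$

We may also write $\phi_j=c_0+c_1j+c_2\binom j2+c_3\mathbf 1[j=r+1]$, where $c_1=O(p^r)$, $c_2=-p+O(p^2)$ and $c_3=O(p)$. Summing over all $(r+1)$-sets gives
$$\Psi_{\rm small}=\text{const}+O(p\delta)X+(-p+O(p^2))X_{r-1}+O(p)X^+ .$$
Consequently
$$\mathbb E\Psi_{\rm small}=-\mu_{r+1}+O(\sigma^2),\qquad\operatorname{Var}(\Psi_{\rm small}+pX_{r-1})=o(\sigma^2).\tag{10}$$

### 3.4 Large clusters

By (4) and Lemma 6(3), $\mathbb E|\Psi_{\rm large}|=O(\mu\delta^2)$.

Let $A,A'$ be large clusters with edge sets $S,S'$. If $S\cap S'=\emptyset$, then $\psi_A$ and $\psi_{A'}$ are independent. Otherwise $\mathbb E|\psi_A|\,\mathbb E|\psi_{A'}|=O(p^{|S\cup S'|+1})$, and (7) gives
$$\mathbb E|\psi_A\psi_{A'}|=O\Big(\sum_{W\subsetneq S\cup S'}p^{|W|+|S\setminus W|+|S'\setminus W|}\Big).$$
This is always $O(p^{|S\cup S'|})$, and it is $O(p^{|S|+1})$ when $S=S'$. When $S\ne S'$, parts 1 and 3 of Lemma 6 give $M(S\cup S')=O((\delta+p)\mu\delta^2)$. Hence
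$$\operatorname{Var}\Psi_{\rm large}=O((\delta+p)\sigma^2).\tag{11}$$

### 3.5 Completing the proof

**(i)** Take $k=r+1$. Every cluster of size $r+2$ is large, so Theorem 1(b) gives $\mathbb E|\operatorname{Err}_k|=O(\sigma^2)$. We also have $\mathbb E|\Psi_{\rm large}|=O(\sigma^2)$. By (9), (10) and Lemma 6(4), $\Psi_{\rm pair}+\Psi_{\rm small}$ has mean $-\Lambda-\mu_{r+1}+O(\sigma^2)$ and variance $O(\sigma^2)$. Now use (8).

**(ii)** If $k\ge\binom{r+hr}r$, then every $(k+1)$-cluster spans at least $r+hr$ vertices. So $\mathbb E|\operatorname{Err}_k|=O(\mu\delta^h)$. Since $\mu\le n^2$ and $\delta=O(n^{-\varepsilon})$, a large constant $h$ makes this both $O(n^{-2K})$ and $o(\sqrt\mu\,\delta)=o(\sigma)$. Apply Markov's inequality.

**(iii)** With this $k$, equations (8)–(11) give
$$L-\mathbb EL=\frac{2\Lambda}\mu(X-\mu)+p(X_{r-1}-\nu)+R,\qquad\mathbb E|R|=o(\sigma),$$
where $\nu=\nu_{r-1}$. Note that $\nu\to\infty$ and $\nu=o(\mu)$.

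We use the standard cumulant method for subgraph counts [JLR, Chapter 6]. A joint cumulant of subgraph indicators vanishes unless their edge-overlap graph is connected. It is always at most a constant times the probability that all the subgraphs are present. By Lemma 6(1), the joint cumulant of $i$ copies of $X$ and $j$ copies of $X_{r-1}$ is $O(\mu)$ if $j=0$, and $O(\nu)$ if $j\ge1$.

After division by $\mu^{i/2}\nu^{j/2}$, this tends to zero when $i+j\ge3$ or $i=j=1$. By Lemma 6(4), the two variances are asymptotic to $\mu$ and $\nu$. So the standardised counts converge jointly to independent standard normals, which proves (iii).

**(iv)** The sequence $\log\delta_t$ is convex, so $\delta\asymp\delta_2+\delta_{r-1}$. Hence
$$\sigma^2\asymp n^{3r-4}p^{3\binom r2-2}+n^{r+2}p^{\binom r2+2r-2}+n^{r+1}p^{\binom{r+1}2+1}.$$
In these three terms, the ratios of the exponent of $p$ to that of $n$ are
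$$\frac r2+\frac{r-4}{6r-8},\qquad\frac r2+\frac{r-4}{2r+4},\qquad\frac r2+\frac1{r+1}.$$
The second is at least the first for every integer $r\ge3$. So $\sigma\to0$ exactly when $p=o(n^{-\alpha_r})$, and in that case (i) applies.

Otherwise, pass to a subsequence on which $\sigma$ is bounded below. Then $\nu\to\infty$. Indeed, if $p\ge n^{-2/r}$, then $\nu=\Omega(n^{2/r})$. If $p\le n^{-2/r}$, then $\delta_2/\delta_{r-1}=(np^{r/2})^{r-3}\le1$, so $\sigma^2=O((\delta+p^2)\nu)=o(\nu)$. Part (iii) now rules out every choice of $c_n$. ∎

## 4. Proof of Theorem 3

Put $\ell=n/r$, and let $\Phi(H)$ be the number of perfect matchings of $H$. Let $e_1,\dots,e_N$ be a uniformly random ordering of the $r$-sets, and let $H_m=\{e_1,\dots,e_m\}$. Its average degree is $d=d_m=m/\ell$, and $\mathbb E\Phi(H_m)=\Sigma_m$. Note that $n^3/(4r^2m^2)=n/(4d^2)$. The *marginal* $x_e$ of an edge is the fraction of perfect matchings that contain it.

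We use two published results.

**(K) Kahn [K].** *For fixed $r\ge3$ and $\varepsilon>0$ there is a constant $K$ with the following property. Whp, simultaneously for all $m\ge(1+\varepsilon)\ell\log n$, we have $\Phi(H_m)>0$ and every marginal in $H_m$ is at most $K/d_m$.*

This is established in the proof of Theorem 1.2 of [K], where it yields the bound (16). It is used in the same way in [MR, Section 7.2].

**(C) Riordan [R] for $r\ge4$, Heckel [H] for $r=3$.** *There are $\gamma,c>0$ such that, for $p\le n^{-2/r+\gamma}$, the binomial random $r$-uniform hypergraph of density $(1-n^{-c})\pi$ can be coupled to lie inside $\mathbf H$ whp.*

This quantitative form is recorded in the proof of [MR, Corollary 7.3].

### 4.1 The upper bound

In this subsection $m=\lfloor\mu\rfloor$, so $d\to\infty$ and $d=n^{o(1)}$. The letter $c$ denotes a small positive constant that may change. Errors of size $O(n^{1-c})$ are $o(n/d^2)$.

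For a hypergraph $H$ with $m'$ edges, put
$$U(H)=\binom{m'}\ell\binom{rm'}n^{-1}\prod_v\deg v,$$
and interpret $\Phi/U$ as $0$ when $\Phi=0$.

Form $m'$ blocks, each consisting of $r$ independent uniform vertices. Given the degrees, any fixed $\ell$ blocks cover every vertex with probability $\prod_v\deg v/\binom{rm'}n$. So $\mathbb E[\Phi/U]\le1$ in this model. For $m'\le2\mu$, the blocks are distinct $r$-sets with probability at least $\exp(-n^{o(1)})$, and conditioning on this gives $H_{m'}$. Hence $\mathbb E[(\Phi/U)(H_{m'})]\le\exp(n^{o(1)})$.

In the present range $\delta\le n^{-1/3+o(1)}$. So $\mathbb Et(\mathbf H)=O(\mu\delta)\le n^{2/3+o(1)}$, and Theorem 2(i) gives $\mathbb E|L(\mathbf H)|\le n^{2/3+o(1)}$. By (1), whp $\mathbf H$ lies in a family of hypergraphs that have at most $2\mu$ edges and whose probabilities are at most $\exp(n^{3/4})$ times their probabilities in the binomial model of density $\pi$. Markov's inequality on this family shows that whp
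$$\Phi(\mathbf H)\le\exp(2n^{3/4})\,U(\mathbf H).\tag{12}$$

Next we claim that whp
$$\sum_v(\deg v)_j=nd^j+O(n^{1-c})\qquad(1\le j\le5).\tag{13}$$
The left side counts a vertex together with an ordered $j$-tuple of distinct cliques through it. Tuples that are otherwise vertex-disjoint contribute $nd^j+O(n^{o(1)})$ to the mean. Adding a clique with $t\ge1$ old vertices to a graph multiplies $M$ by at most $n^{-(t-1)(r-t)/r+o(1)}$. Tuples in which two cliques share at least two vertices therefore contribute $O(n^{1-c})$, as we see by adding those two cliques first. The same estimate, applied to the union of two overlapping tuples, bounds the variance by $n^{1+o(1)}$. Chebyshev's inequality gives (13).

Let $m'=e(\mathbf H)$ and $d'=m'/\ell$. By (13), $d'=d+O(n^{-c})$. So (13) also holds with $d'$ in place of $d$, and $\log(\Sigma_{m'}/\Sigma_m)=O(n^{1-c})$. Since $\Sigma_{m'}=\Theta(1)\binom{m'}\ell n!/n^n$,
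$$\log\frac{U(\mathbf H)}{\Sigma_{m'}}=\sum_v\log\frac{\deg v}{d'}-\sum_{i<n}\log\Big(1-\frac i{nd'}\Big)+O(1).$$
The second term, including its sign, equals $n/(2d')+n/(6d'^2)+O(n/d^3)$.

For the first term, use $\log(1+y)\le y-\frac{y^2}2+\frac{y^3}3-\frac{y^4}4+\frac{y^5}5$ with $y=\deg v/d'-1$. By (13), the averages of $y,\dots,y^5$ over the vertices agree with their Poisson values up to $O(n^{-c})$. Those values are
$$0,\qquad d'^{-1},\qquad d'^{-2},\qquad3d'^{-2}+O(d^{-3}),\qquad O(d^{-3}).$$
So the first term is at most $-n/(2d')-5n/(12d'^2)+O(n/d^3)$. Together with (12), this shows that whp
$$F_r(G)=\Phi(\mathbf H)\le\Sigma_m\exp\Big(-(1-o(1))\frac n{4d^2}\Big).\tag{14}$$

### 4.2 The variance of the marginals

In this subsection $m=m(n)$ is any sequence with $\log n\le d\le\sqrt n$. The estimates are therefore uniform over this range.

Fix $\theta>0$. Let $\varphi(b)=(1+b)\log(1+b)-b$, define $\beta>0$ by $\varphi(\beta)=3\theta$, and put
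$$\kappa=\sqrt{\beta(1+\beta)},\qquad\lambda=\ell/d,\qquad\tau=\Sigma_me^{-\theta\lambda}.$$
Note that $\kappa\to0$ as $\theta\to0$.

Write $H=H_{m-2}$. For an $r$-set $Z$, let $w(Z)=\Phi(H-Z)$, where $H-Z$ is obtained by deleting the vertices of $Z$. If $w(Z)>0$, let $x_e^Z$ denote the marginals in $H-Z$, and put $\rho_Z(v)=\sum_{e\ni v}(x_e^Z)^2$.

**Lemma 7.** *For fixed $Z$, fixed $v\notin Z$ and large $n$,*
$$\mathbb E\big[\,|\rho_Z(v)-1/d|\,;\ w(Z)\ge\tau/n^3\big]\le2\kappa/d.$$

*Proof.* Let $P_i=(ri)!/(r!^ii!)$. The expected number of ordered pairs of perfect matchings of $H_m$ sharing exactly $j$ edges is at most
$$B_j=P_\ell\binom\ell jP_{\ell-j}\frac{(m)_{2\ell-j}}{(N)_{2\ell-j}}.$$
We have
$$\frac{B_0}{\Sigma_m^2}=\prod_{i<\ell}\frac{m-\ell-i}{m-i}\cdot\frac{N-i}{N-\ell-i}=O(e^{-\lambda}).$$
Using $P_i/P_{i-1}=\binom{ri-1}{r-1}$ and $N=\ell\binom{r\ell-1}{r-1}$, we also have
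$$\frac{B_{j+1}}{B_j}\le\frac{\lambda}{(j+1)(1-2/d)}\cdot\frac{\binom{r\ell-1}{r-1}}{\binom{r(\ell-j)-1}{r-1}}\le\frac{\lambda}{(j+1)(1-2/d)}\Big(\frac\ell{\ell-j}\Big)^{r^2}.$$
Now $\prod_{i<j}\ell/(\ell-i)\le e^{j^2/\ell}$ and $j!\ge(j/e)^j$. For $j=(1+b)\lambda$ with $\beta\le b\le d-1$, it follows that
$$B_j\le O(\Sigma_m^2)\exp\Big(-\lambda\big[\varphi(b)-O((1+b)^2/d)\big]\Big).$$
Uniformly in this range, $(1+b)^2/d=o(\varphi(b))$.

Let $T$ count the ordered pairs of perfect matchings of $H-Z$ sharing more than $(1+\beta)\lambda$ edges. Given $H$, we have $Z\in H_m$ with probability at least $1/N$, and in that case each such pair extends to $H_m$. Since $\lambda\ge\sqrt n/r$,
$$\mathbb ET\le N\sum_{j>(1+\beta)\lambda}B_j\le\Sigma_m^2e^{-(3\theta-o(1))\lambda}=\tau^2n^{-\omega(1)}.$$
So $T\le\tau^2n^{-7}$ except with probability $n^{-\omega(1)}$.

Suppose that this bound holds and that $w(Z)\ge\tau/n^3$. The mean overlap of two independent uniform perfect matchings of $H-Z$ is
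$$Q=\sum_e(x_e^Z)^2\le(1+\beta)\lambda+1.$$
Since $\sum_ex_e^Z=\ell-1$ and there are at most $m$ edges,
$$\sum_e(x_e^Z-1/d)^2\le Q-\lambda+2/d\le\beta\lambda+2.$$
The marginals at each vertex sum to 1, so Cauchy–Schwarz gives
$$\sum_{v\notin Z}|\rho_Z(v)-1/d|\le r\sum_ex_e^Z|x_e^Z-1/d|\le(1+o(1))\kappa n/d.$$
The lemma follows by symmetry among the vertices outside $Z$. ∎

When $\Phi(H_m)>0$, let $V_m=\frac1m\sum_{e\in H_m}(x_e-1/d)^2$ be the variance of the marginals of $H_m$. Let $\mathcal G_m(\theta)$ be the event that $\Phi(H_m)\ge\tau$ and all these marginals are at most $K/d$.

**Lemma 8.** *(a) $\mathbb E[V_m;\mathcal G_m(\theta)]=O_\theta(d^{-3})$.*

*(b) If $\mathbb P(\mathcal G_m(\theta))\to1$, then $\mathbb E[V_m;\mathcal G_m(\theta)]\le(r+O(\kappa)+o(1))d^{-3}$, where the implied constant depends only on $r$ and $K$.*

*Proof.* We compare $r$-sets that differ in one vertex, an idea from Johansson, Kahn and Vu [JKV]. Define
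$$g(Z)=\min\Big\{2K,\ \frac{d\,w(Z)}{\max(\Phi(H),\tau/2)}\Big\}.$$

*Step 1: reduction to adjacent sets.* On $\mathcal G=\mathcal G_m(\theta)$ we have $\Phi(H)\ge(1-2K/d)\Phi(H_m)$. So $g(Z)=d\,w(Z)/\Phi(H)$ for $Z\in\{e_{m-1},e_m\}$. Matchings that use both of these edges cancel in the difference of their marginals. Hence, on $\mathcal G$,
$$|x_{e_m}-x_{e_{m-1}}|=\frac{|w(e_m)-w(e_{m-1})|}{\Phi(H_m)}\le\frac{|g(e_m)-g(e_{m-1})|}d.$$
Given $H_m$, the pair $(e_{m-1},e_m)$ is a uniform pair of distinct edges. Given $H$, it is a uniform pair of distinct non-edges. Since $m=o(N)$, it follows that
$$\mathbb E[V_m;\mathcal G]\le(1+o(1))d^{-2}\,\mathbb E\operatorname{Var}_Zg(Z),$$
where $Z$ is a uniform $r$-set.

Simple random walk on the Johnson graph of $r$-sets has spectral gap $n/(r(n-r))\ge1/r$. Fix $Z_1=Y\cup\{u\}$ and $Z_2=Y\cup\{v\}$, where $|Y|=r-1$ and $u,v\notin Y$ are distinct. The Poincaré inequality and symmetry give
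$$\mathbb E[V_m;\mathcal G]\le(1+o(1))\frac r{2d^2}\,\mathbb E\big(g(Z_1)-g(Z_2)\big)^2.\tag{15}$$

*Step 2: random signs.* Let $a=w(Z_1)$ and $b=w(Z_2)$. For each $(r-1)$-set $W$ disjoint from $Z_1\cup Z_2$, put $h(W)=\Phi(H-(Z_1\cup Z_2\cup W))$. Then
$$a=\sum_Wh(W)\mathbf 1[W\cup\{v\}\in H],\qquad b=\sum_Wh(W)\mathbf 1[W\cup\{u\}\in H].$$
Let $n_W\in\{0,1,2\}$ be the number of the sets $W\cup\{u\}$, $W\cup\{v\}$ that lie in $H$. Let $\mathcal F$ be the $\sigma$-field generated by all the $n_W$ and all edges not of these two forms.

If $a+b\ge\tau/n^2$, define
$$\zeta=\frac{a-b}{a+b},\qquad\rho=\frac{\sum_Wn_Wh(W)^2}{(a+b)^2}=\frac{a^2\rho_{Z_1}(v)+b^2\rho_{Z_2}(u)}{(a+b)^2},$$
omitting a term if its coefficient is zero. Otherwise put $\zeta=\rho=0$.

Both $a+b$ and $\rho$ are $\mathcal F$-measurable. Given $\mathcal F$, we have $a-b=\sum_{n_W=1}\pm h(W)$ with independent uniform signs. Therefore
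$$\mathbb E[\zeta^2\mid\mathcal F]\le\rho,\qquad\mathbb E[\zeta^4\mid\mathcal F]\le3\rho^2.\tag{16}$$

If $a+b\ge\tau/n^2$ and $a<\tau/n^3$, then $a^2/(a+b)^2\le n^{-2}$, and likewise for $b$. Consequently
$$\rho\le\frac{1+\zeta^2}{2d}+\xi\le\frac1d+\xi,\tag{17}$$
where
$$\xi=2n^{-2}+|\rho_{Z_1}(v)-1/d|\,\mathbf 1[a\ge\tau/n^3]+|\rho_{Z_2}(u)-1/d|\,\mathbf 1[b\ge\tau/n^3].$$
Lemma 7 gives $\mathbb E\xi\le5\kappa/d$. By (16) and (17),
$$\mathbb E\zeta^2\le\big(\tfrac12+5\kappa+o(1)\big)/d.\tag{18}$$

Truncating two nonnegative numbers at the same level can only move their ratio towards 1. Also, $g(Z_1),g(Z_2)\le1/n$ when $a+b<\tau/n^2$. Hence
$$\big(g(Z_1)-g(Z_2)\big)^2\le\big(g(Z_1)+g(Z_2)\big)^2\zeta^2+n^{-2}.\tag{19}$$
Since $g\le2K$, inequalities (15), (18) and (19) prove (a).

*Step 3: the constant.* Suppose $\mathbb P(\mathcal G)\to1$. By (a), $d\,x_{e_m}\to1$ in probability. On $\mathcal G$ we have $g(e_m)\le d\,x_{e_m}/(1-2K/d)$. Given $H$, the set $e_m$ is uniform on a $1-o(1)$ fraction of all $r$-sets. By symmetry, $g(Z_1)+g(Z_2)\le2+o(1)$ outside an event $\mathcal E$ of probability $o(1)$.

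By (17), $\rho>2/d$ implies $\rho\le2\xi$. Split according to whether $\rho>2/d$, and use (16) and Cauchy–Schwarz. This gives
$$\mathbb E[\zeta^2;\mathcal E]\le2\,\mathbb E\xi+\sqrt{12d^{-2}\,\mathbb P(\mathcal E)}\le(10\kappa+o(1))/d.$$
Together with (18) and (19), we obtain $\mathbb E(g(Z_1)-g(Z_2))^2\le(2+O(\kappa)+o(1))/d$. Now (15) gives (b). ∎

### 4.3 The lower bound

Take $c<1/3$ as in (C), and put $m_0=\lfloor(1-2n^{-c})\mu\rfloor$ and $d_0=m_0/\ell$. Then $(1+\varepsilon)\log n\le d_0=n^{o(1)}$ and $\log(\Sigma_{\lfloor\mu\rfloor}/\Sigma_{m_0})=O(n^{1-c})$. By (C) and Chebyshev's inequality, we can couple so that $H_{m_0}\subseteq\mathbf H$ whp.

Put $R_m=\log(\Sigma_m/\Phi(H_m))$. The coupling and (14) show that whp
$$R_{m_0}\ge(1-o(1))\,n/(4d_0^2).\tag{20}$$
By the same coupling, it remains to prove the matching upper bound on $R_{m_0}$.

*The martingale.* We use the deletion martingale of [JKV, K], expanded to second order as in [MR, Section 7.2]. With marginals taken in $H_i$,
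$$\Phi(H_{i-1})=(1-x_{e_i})\Phi(H_i),\qquad\Sigma_{i-1}=(1-1/d_i)\Sigma_i.$$
Let $\eta_i=(x_{e_i}-1/d_i)/(1-1/d_i)$ if $H_i$ satisfies the conclusion of (K), and let $\eta_i=0$ otherwise.

As $i$ decreases from $N$, the $\eta_i$ are martingale differences of size $O(1/d_i)$. Also $\sum_{i>m_0}d_i^{-2}\le\ell/d_0=o(n)$. By Doob's inequality, whp all partial sums of $\eta_i$, and of $\eta_i^2-\mathbb E[\eta_i^2\mid H_i]$, are at most $\sqrt n$ in absolute value.

On the event in (K) we have $R_m=-\sum_{i>m}\log(1-\eta_i)$. So whp, uniformly for $m\ge m_0$,
$$R_m=\big(\tfrac12+o(1)\big)\sum_{i>m}V_i+O(\sqrt n).\tag{21}$$
We apply (21) three times, each time with a better bound on the $V_i$.

*First bound.* By (K), whp $V_i\le K^2/d_i^2$ for all $i\ge m_0$. So the terms with $d_i>\sqrt n$ contribute $O(\sqrt n)$ to (21), and $R_m=O(\ell/d_m+\sqrt n)$. Hence there is a constant $\theta_0$ such that whp $\mathcal G_m(\theta_0)$ holds for all $m\ge m_0$ with $d_m\le\sqrt n$.

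*Second bound.* By Lemma 8(a),
$$\mathbb E\sum_{i>m_0,\ d_i\le\sqrt n}d_i^{3/2}V_i\mathbf 1_{\mathcal G_i(\theta_0)}=O(\ell d_0^{-1/2})=o(\ell).$$
So whp, for all $m\ge m_0$,
$$\sum_{i>m}V_i\le\ell d_m^{-3/2}+O(\sqrt n).$$
In particular, the terms with $d_i>n^{1/3}$ contribute $O(\sqrt n)$. By (21), for every fixed $\theta>0$, whp $\mathcal G_m(\theta)$ holds for all $m\ge m_0$ with $d_m\le n^{1/3}$.

*Final bound.* Fix $\theta>0$ and set
$$\Xi=\frac{2d_0^2}n\sum_{i>m_0,\ d_i\le n^{1/3}}V_i\mathbf 1_{\mathcal G_i(\theta)}\ \ge0.$$
Since $\sum_{i>m_0}rd_i^{-3}\le n/(2d_0^2)$, Lemma 8(b) gives $\mathbb E\Xi\le1+O(\kappa)+o(1)$. By (21), whp
$$4d_0^2R_{m_0}/n=(1+o(1))\Xi+o(1).$$
So (20) implies that $\Xi\ge1-o(1)$ whp. Hence $\mathbb E(1-\Xi)_+=o(1)$, and
$$\mathbb E|\Xi-1|=\mathbb E\Xi-1+2\,\mathbb E(1-\Xi)_+\le O(\kappa)+o(1).$$

The variable $R_{m_0}$ does not depend on $\theta$, and $\kappa\to0$ as $\theta\to0$. Therefore $4d_0^2R_{m_0}/n\to1$ in probability. Since $F_r(G)\ge\Phi(H_{m_0})$ whp and $d_0\sim\mu/\ell$, this and (14) prove Theorem 3. ∎

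The argument also shows that whp $\Phi(H_m)=\Sigma_m\exp\big(-(1+o(1))n^3/(4r^2m^2)\big)$ whenever $(1+\varepsilon)\ell\log n\le m\le n^{1+o(1)}$: choose $p$ so that $m_0=m$. This proves, in that range, the corresponding conjecture of [MR] for Shamir's problem.
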